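\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vol}{{\rm vol}}

\begin{document}
\title{Sobolev Density of Structurally Stable Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Smale's density problem for structural stability in the
Sobolev and H\"older topologies. The answer is known to be positive in
the $C^0$ topology and negative in the $C^1$ topology. We prove that
structurally stable diffeomorphisms are dense in $W^{1,p}$ for every
$p<\infty$, and in $C^\alpha$ for every $\alpha<1$. We also prove that
one derivative is the exact threshold: on a closed manifold of
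dimension at least three, and for $1\le p<\infty$, they are dense in
$W^{s,p}$ if and only if $s\le1$. The same holds for hyperbolic
diffeomorphisms.
\end{abstract}

\section{Introduction}

One of the oldest problems of differentiable dynamics asks whether
every system can be approximated by a structurally stable one. Let $M$
be a closed $C^\infty$ Riemannian manifold of dimension $d\ge2$ and
volume $1$. A diffeomorphism of $M$ is {\it structurally stable} if it
is topologically conjugate to all diffeomorphisms in some $C^1$
neighborhood of it. By the theorems of Robbin, Robinson and Ma\~n\'e
\cite{Rob,Rs,Man2}, this is equivalent to Axiom A together with strong
transversality. Such a diffeomorphism is {\it hyperbolic}, which means
that its chain recurrent set is a hyperbolic set.

The answer depends on the topology. Smale \cite{Sm2} showed that
structural stability is not $C^1$ dense. For $d\ge3$ hyperbolicity is
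not $C^1$ dense either \cite{AS,Si,BD}. On surfaces hyperbolicity is
not $C^2$ dense \cite{New}, and a proof of its $C^1$ density has
recently been announced in \cite{Shi}. On the positive side, Shub
refined Smale's isotopy construction \cite{Sm3} to get the following.

\medskip
{\bf Theorem} (Shub \cite{Sh}). {\it Every diffeomorphism is a uniform
limit of structurally stable diffeomorphisms.}
\medskip

Shub's theorem says nothing about the derivatives of the approximating
maps. In this paper we determine how much regularity the approximation
can have. Generic dynamics in H\"older and Sobolev topologies was
studied by de Faria, Hazard and Tresser \cite{FHT}, who proved that
infinite entropy is generic in suitable spaces of homeomorphisms. To
our knowledge the density problem has remained open in these
topologies.

\begin{Definition}
Fix a smooth embedding $M\subset\R^D$. For $s>0$ and $1\le p<\infty$,
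the $W^{s,p}$ {\rm topology} on ${\rm Diff}^\infty(M)$ is given by the
distance $\|f-g\|_{W^{s,p}(M,\R^D)}$.
\end{Definition}

For $s>1+d/p$ this topology is finer than the $C^1$ topology, so the
classical counterexamples apply. They give no information for smaller
$s$. Our main result covers all exponents.

\begin{Theorem}\label{Main1}
Let $d\ge3$, $s>0$ and $1\le p<\infty$. The following are equivalent.
\begin{enumerate}
\item Structurally stable diffeomorphisms are $W^{s,p}$ dense in
${\rm Diff}^\infty(M)$.
\item Hyperbolic diffeomorphisms are $W^{s,p}$ dense in
${\rm Diff}^\infty(M)$.
\item $s\le1$.
\end{enumerate}
\end{Theorem}

The positive part comes from a stronger statement, which also holds on
surfaces.

\begin{Theorem}\label{Main2}
For every $C^1$ diffeomorphism $f$ of $M$ there are structurally stable
$C^\infty$ diffeomorphisms $g_n$ such that
$\sup_n\|Dg_n^{\pm1}\|_\infty<\infty$, $g_n\to f$ uniformly, and
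$Dg_n\to Df$ in measure. In particular $g_n^{\pm1}\to f^{\pm1}$ in
$W^{1,p}$ for every $p<\infty$, and in $C^\alpha$ for every $\alpha<1$.
\end{Theorem}

Thus every obstruction to structural stability can be removed by a
change of the derivative that is bounded, and is small outside a set of
small volume. For the negative part we construct an obstruction that
survives arbitrary changes on a sufficiently thin set.

\begin{Theorem}\label{Main3}
Let $d\ge3$ and $s>1$. There is $f\in{\rm Diff}^\infty(M)$ with the
following property. For every $1\le p<\infty$, each
$g\in{\rm Diff}^\infty(M)$ sufficiently $W^{s,p}$ close to $f$ has a
chain recurrence class containing two hyperbolic sets of different
indices.
\end{Theorem}

We do not decide the density problem for surfaces when $s>1$.

Theorem \ref{Main2} is proved in two steps. In Section 2 we create
sinks whose basins have almost full volume. In Section 3 we carry out a
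version of the Smale--Shub construction with bounded derivatives, near
the complement of these basins only. Theorem \ref{Main3} is proved in
Section 4. It uses a cycle between two blenders \cite{BD} of almost
full dimension, and a random choice of orbits that avoid the region
where the perturbation is large.

\section{Sinks with large basins}

The aim of this section is the following proposition.

\begin{Proposition}\label{basins}
For every $L$ there is $L'$ with the following property. Let $f$ be a
smooth diffeomorphism with at most countably many periodic points and
$\|Df^{\pm1}\|\le L$, and let $\varepsilon>0$. Then there is a smooth
diffeomorphism $f'$ such that
\begin{enumerate}
\item $\|D(f')^{\pm1}\|\le L'$ and $d_{C^0}(f,f')<\varepsilon$;
\item $f'=f$ outside a closed set of volume less than $\varepsilon$;
\item the basins of finitely many hyperbolic sinks of $f'$ have total
volume greater than $1-\varepsilon$.
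\end{enumerate}
\end{Proposition}

We use an elementary way of moving one point among obstacles.

\begin{Lemma}\label{move}
For every $K\ge1$ there is $C$ such that the following holds for all
small $\delta$. Consider finitely many closed balls of radii in
$[0,\delta/10]$, at mutual distances at least $\delta/K$. Let $y,y'$ be
at distance at least $\delta/K$ from these balls, with
$d(y,y')\le K\delta$. Then there is a smooth diffeomorphism $h$ with
$h(y)=y'$ and $\|Dh^{\pm1}\|\le C$, equal to the identity on the balls
and outside the $\delta$-neighborhood of the segment $[y,y']$.
\end{Lemma}

\begin{proof}
Increase all radii by $\delta/(3K)$. Replace the parts of $[y,y']$
inside the enlarged balls by arcs on their boundaries, which is
possible since $d\ge2$. The resulting path can be cut into a bounded
number of pieces shorter than $\delta/(100K)$. For each piece, move its
initial point to its end point by a translation in a normal chart, cut
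off in a ball of radius $\delta/(10K)$. Compose these maps.
\end{proof}

We will compose many such maps, with supports of diameter at most
$C\delta$, each support meeting a bounded number of others. We always
divide the maps into a bounded number of families with disjoint
supports and compose family by family. The composition and its inverse
then have bounded derivative.

\begin{proof}[Proof of Proposition \ref{basins}]
Constants $C,c>0$ depend only on $M$ and $L$. It suffices to get the
volume estimates with $C\varepsilon$ in place of $\varepsilon$. Let $m$
be a large integer, fixed below in terms of $M$ and $\varepsilon$.

\medskip
{\it Step 1. A small set that is often visited.} There are an open set
$U$ with $\vol(\overline U)<\varepsilon$ and an integer $T$ such that
all $x$ outside a set of volume $\varepsilon$ are {\it good}: the
points $x,f(x),\dots,f^T(x)$ are distinct and at least $m$ of them lie
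in $U$.

Indeed, choose $T$ so that a binomial variable with parameters
$(T+1,\varepsilon/10)$ is less than $m$ with probability at most
$\varepsilon/10$. For small $\rho$, the points $x,\dots,f^T(x)$ are
$\rho$-separated for all $x$ outside a set of volume $\varepsilon/10$.
Partition $M$ into finitely many sets of diameter less than $\rho$ with
null boundaries. Select each independently with probability
$\varepsilon/10$, and let $U$ be the union of the selected interiors.
The expected value of $\vol(\overline U)+\vol\{x\text{ not good}\}$ is
at most $3\varepsilon/10$, so some choice works.

\medskip
{\it Step 2. A finite model with few jumps.} Let $\delta$ be small, and
let $Z$ be a maximal $\delta$-separated subset of $U$. Then
$\#Z\le C\varepsilon\delta^{-d}$. We build a $\delta$-separated set $S$
and a map $R:S\to S$ by going through the points $z\in Z$ in turn.

If $z$ is at distance less than $\delta$ from the current set $S$, skip
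it. Otherwise add $z,f(z),f^2(z),\dots$ to $S$ for as long as $S$
remains $\delta$-separated. Put $R=f$ on the new points except for the
last one, $x$. Let $R(x)$ be a point of $S$ within $\delta$ of $f(x)$,
and call $x$ a {\it jump}. In the end there are at most $\#Z$ jumps,
and every point of $Z$ is within $\delta$ of $S$.

Let $S_0$ consist of the $R$-images of the jumps and the points of $S$
within $4\delta$ of $U$. For small $\delta$ we have
$\#S_0\le C\varepsilon\delta^{-d}$. For $x\in S$ put
$$k(x)=\inf\{k\ge0:x\in R^k(S_0)\},\qquad
r(x)=\frac{\delta}{10}\max\{\varepsilon,2^{-k(x)}\}.$$
Then $r(Rx)\ge r(x)/2$, and
\begin{equation}\label{small}
\sum_{x\in S}r(x)^d\le\delta^d(\varepsilon^d\#S+2\#S_0)\le C\varepsilon.
\end{equation}

\medskip
{\it Step 3. Sinks.} If $x$ is not a jump, put $p_x=f(x)=Rx$. The set
$f(S)$ is $\delta/L$-separated, so each point has a bounded number of
$R$-preimages. By a volume count we can choose
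$p_x\in B(Rx,\delta/80)$ for the jumps $x$ so that these points and the
points of $f(S)$ are at mutual distances at least $c\delta$. Apply
Lemma \ref{move} to each jump, using all the other points just
mentioned as obstacles, and compose. This gives $\psi$ with
$\|D\psi^{\pm1}\|\le C$ and $\psi(f(x))=p_x$ for all $x\in S$. Its
support has volume at most $C\varepsilon$.

Let $\kappa$ be a diffeomorphism supported in the disjoint balls
$B(x,2r(x))$, $x\in S$, which contracts each $B(x,r(x))$ radially by a
fixed factor. We choose it so that $\|D\kappa^{\pm1}\|\le C$ and
$f_0=\psi\circ f\circ\kappa$ satisfies $\|Df_0\|\le1/16$ on
$$\mathcal T=\bigcup_{x\in S}B(x,r(x)).$$
Since $d(p_x,Rx)\le r(Rx)/8$, we get
$$f_0(B(x,r(x)))\subset B(Rx,r(Rx)/4).$$

Let $\mathcal T'$ be the union of the closed balls
$\overline B(x,r(x)/2)$. Suppose $h$ is a diffeomorphism equal to the
identity on $\mathcal T'$, and put $f'=f_0\circ h$. Each cycle of $R$
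gives a hyperbolic sink of $f'$, and these sinks attract $\mathcal T'$.
Hence they attract every $y$ with $h(y)\in\mathcal T$.

\medskip
{\it Step 4. The choice of $h$.} Fix $z\in Z$. The balls of
$\mathcal T$ that meet $B(z,3\delta)$ all have radius $\delta/10$, and
one of them has its center $x$ within $\delta$ of $z$. By Lemma
\ref{move} with $K=40$, any $y\in B(z,\delta)\setminus\mathcal T$ can
be moved to a point at distance $3\delta/40$ from $x$, by a
diffeomorphism supported in $B(z,3\delta)$ that fixes $\mathcal T'$
pointwise. This map sends $B(y,c\delta)$ into $\mathcal T$. So there is
a family $H_z$ of such maps, of bounded cardinality and containing the
identity, such that each point of $B(z,\delta)$ is sent into
$\mathcal T$ by some member of $H_z$.

Choose $h_z\in H_z$ uniformly and independently, and let $h$ be their
composition. The point $h(y)$ depends only on those $h_z$ with
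$d(y,z)\le C\delta$. For $y\in U$ we have
$$\PP(h(y)\in\mathcal T)\ge c_0,$$
where $c_0>0$ depends only on $M$. Indeed, it is enough that the right
map is chosen at one $z$ with $d(y,z)<\delta$, and the identity at all
other points of $Z$ within $6\delta$ of $z$. We fix $m$ so that
$(1-c_0)^m<\varepsilon$.

Let $x$ be good. Up to time $T$, its $f'$-orbit stays within
$C_T\delta$ of its $f$-orbit. For small $\delta$, depending on $x$, it
therefore visits $U$ at least $m$ times. The maps $h_z$ that matter at
different times belong to disjoint fixed collections. By independence,
$x$ fails to be attracted to our sinks with probability at most
$(1-c_0)^m$. By Fatou's lemma, the expected volume of the complement of
the basins is less than $3\varepsilon$ for small $\delta$. Choose $h$
realizing this bound.

The maps $\psi,\kappa,h$ and their inverses have bounded derivatives
and move points by at most $C\delta$. Their supports have volume at
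most $C\varepsilon$, by \eqref{small} and the bound on $\#Z$. This
proves the proposition.
\end{proof}

\section{The proof of Theorem \ref{Main2}}

In this section we detect structural stability by means of covectors.
A {\it bounded covector} along an orbit of a map or a flow is a nonzero
covector whose images under the induced action on $T^*M$ are bounded
for all positive and negative times. The following criterion is
classical.

\begin{Proposition}\label{criterion}
A diffeomorphism $g$ with no bounded covector is structurally stable.
\end{Proposition}

\begin{proof}
A linear cocycle over a compact base with no nonzero bounded orbit has
an exponential dichotomy along each half-orbit \cite{SS}. This applies
to the action on $T^*M$, and the dichotomies pass to $TM$ by duality.
Let $E^s(x)$ and $E^u(x)$ be the spaces of vectors whose forward,
respectively backward, iterates tend to $0$. Their annihilators are the
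covectors bounded in the future and in the past, respectively. Hence
$E^s(x)+E^u(x)=T_xM$ for every $x$. By Ma\~n\'e \cite{Man1}, this
condition implies Axiom A and strong transversality.
\end{proof}

For a vector field $X$ let $\varphi_X^\tau$ be its flow, and let
$\exp X$ be the map $x\mapsto\exp_xX(x)$. Composing with a long
gradient flow to get stability is the idea of Smale and Shub
\cite{Sm3,Sh}. The point of the next proposition is that the time
$\tau$ need not grow as the scale tends to zero.

\begin{Proposition}\label{stabilize}
Let $f_n$ be smooth diffeomorphisms with $\|Df_n^{\pm1}\|\le L$. If
$\delta_n\to0$ fast enough, there are constants $C,\tau$ and smooth
vector fields $X_n,Y_n$ with
$$|X_n|+|Y_n|\le C\delta_n,\qquad|\nabla X_n|\le C,\qquad
|\nabla Y_n|\le1/10,$$
such that $\varphi_{X_n}^\tau\circ\exp Y_n\circ f_n$ has no bounded
covector for all large $n$.
\end{Proposition}

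Let $M_n$ be $M$ with all lengths multiplied by $\delta_n^{-1}$. We
take $\delta_n$ so small that the derivatives of $f_n^{\pm1}$ of orders
$2,\dots,n$ are at most $1/n$ in $M_n$. A sequence of tensor fields on
the manifolds $M_n$ is {\it bounded} if its covariant derivatives of
each order, including order zero, are bounded independently of $n$.
Read such a sequence in normal charts with arbitrary centers and
orthonormal frames. Its subsequential limits in
$C^\infty_{loc}(\R^d)$, as $n\to\infty$, will be called its
{\it limits}. They form a compact set invariant under Euclidean
isometries. Let $B_R\subset\R^d$ be the closed ball of radius $R$ about
$0$.

The next lemma makes an open and dense local condition uniform. Its
proof is the coloring argument used by Donaldson \cite{Don}.

\begin{Lemma}\label{uniform}
Let $b_n$ be a bounded sequence of tuples of tensor fields. Let $\cG$
be a $C^\infty$ open set of pairs $(b,v)$ on $B_R$, where $v$ is a
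tensor field of a fixed type. Assume that for each limit $b$ and each
smooth $v$ with $\|v\|_{C^1}<1/10$ there are arbitrarily $C^\infty$
small $t$, supported in $B_{R+1}$, with $(b,v+t)|_{B_R}\in\cG$.

Then there is a bounded sequence $v_n$ with $\|v_n\|_{C^1}\le1/20$ and
the following property. For each limit $(b,v)$ of $(b_n,v_n)$ and each
$x\in\R^d$, there is an isometry $\iota$ with $|\iota(0)-x|\le1$ and
$\iota^*(b,v)|_{B_R}\in\cG$.
\end{Lemma}

\begin{proof}
Take a maximal $1$-separated subset of $M_n$, with a frame at each of
its points. Color it with a number of colors independent of $n$, so
that points of the same color are more than $2R+4$ apart. Start with
$v_n=0$ and treat the colors in turn.

The limits of the current pairs $(b_n,v_n)$, restricted to $B_R$, form
a compact set. Cover it by finitely many open sets $\mathcal O_i$ with
$\overline{\mathcal O_i}+(0,t_i)\subset\cG$, where the $t_i$ are as
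small as we wish. For large $n$, the data in the chart at any point of
the current color lie in some $\mathcal O_i$. Add $t_i$ in that chart.
These corrections have disjoint supports and come from a finite list,
so the new sequence is bounded. Its limits at points of the current
color form a compact subset of $\cG$. They remain in $\cG$ if the
corrections for the later colors are small enough. Since the colored
points are $1$-dense, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stabilize}]
We work on $M_n$ and apply Lemma \ref{uniform} three times.

\medskip
{\it Step 1. Morse functions.} Let $\cG$ consist of the functions with
no degenerate critical point in $B_1$. By Sard's theorem this can be
achieved by adding a small linear function, cut off outside $B_1$. We
get a bounded sequence $u_n$ all of whose limits $u$ are Morse
functions on $\R^d$. By compactness there are $r,c>0$ such that the
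critical points of any limit $u$ are $r$-separated, and
$|\nabla u|\ge c$ outside their $r/4$-neighborhoods.

Let $A$ be a field of symmetric matrices with $\|A-I\|\le1/2$. An orbit
of $A\nabla u$ has length at most $6\sup|u|/c$ outside those
neighborhoods. Passing from one neighborhood to another takes length at
least $r/2$. Hence all orbits have diameter at most some $R_0$,
independent of $u$ and $A$. They converge in both time directions to
critical points, which are hyperbolic zeros.

\medskip
{\it Step 2. Transversality of the flow.} Take $b_n=u_n$ and
$R=R_0+1$. Let $\cG$ consist of the pairs $(u,v)$, with $v$ symmetric,
such that no complete orbit of $(I+v)\nabla u$ contained in $B_R$
carries a bounded covector.

This set is open. Indeed, given bounded covectors for a convergent
sequence of fields, shift time and normalize so that each has norm $1$
at time $0$ and norm at most $2$ at all times. A subsequence converges
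to a bounded covector of the limit field.

For density, extend $u$ and the metric $(I+v)^{-1}$ from $B_{R+1}$ to a
Morse function and a metric on a torus. A $C^\infty$ small change of
the metric makes all stable and unstable manifolds of the gradient
transverse \cite{Sm1,Sch}. A bounded covector annihilates the tangent
spaces of both manifolds, so there is none. Now cut off the change
outside $B_R$.

We obtain a bounded sequence $X_n=(I+v_n)\nabla u_n$ whose limits have
no bounded covector along any orbit in $\R^d$.

\medskip
{\it Step 3. Transversality at the junctions.} The sequence
$X_n^-=(f_n)_*X_n$ is bounded. Its limits are linear images of limits
of $X_n$. So they have no bounded covector, and their orbits have
diameter at most $LR_0$.

A {\it broken orbit} of a triple $(X^-,X,Y)$ of vector fields on $\R^d$
is the negative half-orbit of a point $x$ under $X^-$, followed by the
positive half-orbit of $x+Y(x)$ under $X$. Covectors are carried across
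the break by the map ${\rm id}+Y$. Put $R=(L+1)R_0+2$. Let $\cG$
consist of the triples with $\|DY\|<1/2$ such that no broken orbit, and
no complete orbit of $X^-$ or $X$, lies in $B_R$ and carries a bounded
covector.

Openness follows as in Step 2. If the normalizing times stay within
bounded distance of the break, we get a broken orbit in the limit;
otherwise we get a complete orbit. For density, Sard's theorem shows
that for almost every constant vector $t$ the map ${\rm id}+Y+t$ sends
all unstable manifolds of $X^-$ to manifolds transverse to all stable
manifolds of $X$. Cut off $t$ outside $B_R$. We get $Y_n$ such that no
broken orbit of any limit of $(X_n^-,X_n,Y_n)$ carries a bounded
covector.

\medskip
{\it Step 4. The choice of $\tau$.} Suppose no $\tau$ works. Then there
are $\tau_i\to\infty$ and $n_i\to\infty$ for which the composition has
a bounded covector. Extend it along the flow segments, where it remains
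bounded. Normalize at a point where its norm is at least half of the
supremum, and pass to a limit. If the time to the nearest junction
tends to infinity, we contradict Step 2. Otherwise we push the flow
segment preceding that junction forward by $f_{n_i}$, which changes
norms by a factor at most $L$, and we contradict Step 3.

Returning to the original metric gives the stated bounds on $X_n$ and
$Y_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Approximate $f$ in the $C^1$ topology by smooth Kupka--Smale
diffeomorphisms and apply Proposition \ref{basins}. We get $f_n$ such
that $Df_n^{\pm1}$ are uniformly bounded, $f_n\to f$ uniformly, and
$Df_n\to Df$ in measure. Moreover, the complement $K_n$ of the basins
of finitely many hyperbolic sinks of $f_n$ has volume less than $1/n$.
It is compact and invariant.

Choose a smooth $\chi_n:M\to[0,1]$ equal to $1$ near $K_n$, whose
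support misses these sinks and has volume less than $1/n$. Choose an
open $V_n\supset K_n$ such that $\chi_n=1$ near $f_n(\overline{V_n})$.
The compact set $M\setminus V_n$ lies in the basins. So there is
$\rho_n>0$ such that this set is attracted to the same sinks by every
map that is $\rho_n$-close to $f_n$ and equals $f_n$ outside
$f_n^{-1}({\rm supp}\,\chi_n)$. We may also assume that $\chi_n=1$ on
the $\rho_n$-neighborhood of $f_n(\overline{V_n})$.

Apply Proposition \ref{stabilize} with $\delta_n/\rho_n\to0$ and
$\delta_n\|\nabla\chi_n\|\to0$, and put
$$g_n=\varphi^\tau_{\chi_nX_n}\circ\exp(\chi_nY_n)\circ f_n.$$
For large $n$ these are diffeomorphisms with $Dg_n^{\pm1}$ uniformly
bounded. They are $O(\delta_n)$-close to $f_n$, and they equal $f_n$
outside a closed set of volume $O(1/n)$. This gives the three asserted
properties. Convergence in $W^{1,p}$ and $C^\alpha$ follows by bounded
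convergence and interpolation.

It remains to check stability for large $n$. On $V_n$ the map $g_n$
agrees with the map of Proposition \ref{stabilize}, so an orbit
contained in $V_n$ carries no bounded covector. Any other orbit
converges to a hyperbolic sink, so every nonzero covector along it is
unbounded in the future. Proposition \ref{criterion} applies.
\end{proof}

\section{The proof of Theorem \ref{Main3} and Theorem \ref{Main1}}

In this section $d\ge3$. We describe a model, reduce the theorems to a
proposition about it, and then prove that proposition.

Write $d=a+1+b$ with $a,b\ge1$, and use coordinates
$(x,y,z)\in\R^a\times\R\times\R^b$. Put $Q=[-2,2]^d$ and
$Q'=[-3/2,3/2]^d$. Let $N$ be a large integer. Constants $C$, and those
implicit in $\asymp$, depend only on $d$. Constants $C_N$ may also
depend on $N$. We write $o(1)$ for a quantity that depends only on $N$
and $d$ and tends to $0$ as $N\to\infty$.

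Let $\Gamma=\{i/(10N):i\in\mathbb Z,\ |i|\le10N\}$. Take alphabets
$A^+=U\times\Gamma$ and $A^-=V\times\Gamma$, with $\#U\asymp N^a$ and
$\#V\asymp N^b$. To each symbol $\alpha$, with $\Gamma$-coordinate $c$,
we attach an affine {\it branch} $(x,y,z)\mapsto(x',y',z')$:
\begin{align*}
\alpha\in A^+:&\quad x=\xi_\alpha+\frac{x'}{4N},\quad y=c+\frac{y'}N,
\quad z'=\zeta_\alpha+\nu_+z,\quad (x',y',z)\in Q;\\
\alpha\in A^-:&\quad x=\xi_\alpha+\nu_-x',\quad y'=c+\frac yN,
\quad z'=\zeta_\alpha+\frac z{4N},\quad (x',y,z)\in Q.
\end{align*}
Here $\nu_+\asymp N^{-(a+1)/b}$, $\nu_-\asymp N^{-(b+1)/a}$,
$\xi_\alpha\in[-1,1]^a$ and $\zeta_\alpha\in[-1,1]^b$. All Jacobians
are $\asymp1$. This is an overlapping variant of the heterochaos baker
maps of \cite{STY}.

If the implicit constants are small, we can make the domains pairwise
disjoint and the images pairwise disjoint. For $A^+$, use separate
$z$-cubes for all symbols, and separate $x$-cubes for the pairs
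$(u,i\bmod41)$. For $A^-$, exchange the roles of $x$ and $z$. Use
separate halves of $[-1,1]^a$ and of $[-1,1]^b$ for the two alphabets.
The branches preserve orientation. By the disc theorem they extend to a
diffeomorphism $f$ of $M$, supported in a chart containing $Q$.

Let $G$ be a map on the union of the domains which is
$\varepsilon$-close to $f$ in $C^{1+\beta}$, with $\varepsilon$ small.
We only consider $G$-orbits in $Q'$. The orbits with all symbols in
$A^+$, or all in $A^-$, form hyperbolic horseshoes $\Lambda^+$ and
$\Lambda^-$. Their unstable dimensions are $a+1$ and $a$.

\begin{Proposition}\label{avoid}
Let $0<\beta<1/2$. For $N$ large there are $\varepsilon,\eta>0$ with
the following property. Let $G$ be as above, and let
$E_j\subset\R^d$, $j\ge1$, satisfy $\#E_j\le\eta N^{j(d-\beta)}$. Let
$\Xi$ be the union of the complete $G$-orbits that stay at distance at
least $N^{-j}$ from $E_j$ for every $j$. Then some chain recurrence
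class of $G|_\Xi$ contains nonempty compact invariant subsets of both
$\Lambda^+$ and $\Lambda^-$.
\end{Proposition}

\begin{proof}[Proof of Theorems \ref{Main3} and \ref{Main1}]
Choose $0<\beta<1/2$ with $1+2\beta<s$, and take $N$ and $f$ from
Proposition \ref{avoid}. Since $M$ is compact, $W^{s,p}$ embeds in
$W^{1+2\beta,1}$. Let $h$ be the $\R^D$-valued function $g-f$, read in
the chart and multiplied by a cutoff equal to $1$ near $Q$.

Expand $h=\sum_{i\ge0}\sum_\lambda c_{i\lambda}\psi_{i\lambda}$ in
compactly supported $C^3$ wavelets, normalized in the supremum norm. The
supports at level $i$ have diameter at most $C2^{-i}$. We use two
standard estimates \cite{Mey}:
$$\sum_\lambda|c_{i\lambda}|\le
C_\beta2^{i(d-1-2\beta)}\|h\|_{W^{1+2\beta,1}},$$
and, for $0<\gamma<1$, the $C^{1+\gamma}$ norm of a wavelet series is
equivalent to $\sup2^{i(1+\gamma)}|c_{i\lambda}|$.

Fix a small $\varepsilon'$, and let $\tilde h$ be obtained by deleting
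the terms with $|c_{i\lambda}|>\varepsilon'2^{-i(1+\beta)}$. Then
$\|\tilde h\|_{C^{1+\beta}}\le C_\beta\varepsilon'$. Only finitely many
terms are deleted, since $h$ is smooth. At level $i$ their number is at
most
$$C_\beta(\varepsilon')^{-1}\|h\|_{W^{1+2\beta,1}}2^{i(d-\beta)}.$$
Put into $E_j$ one point of each deleted support whose diameter lies in
$(N^{-j-1}/2,N^{-j}/2]$. If $g$ is close enough to $f$, no larger
support is deleted and $\#E_j\le\eta N^{j(d-\beta)}$.

Let $\pi$ be the nearest point projection onto $M$, and put
$G=\pi(f+\tilde h)$ on the domains of the branches. For small
$\varepsilon'$ Proposition \ref{avoid} applies to $G$. Also $G=g$ near
$\Xi$. This proves Theorem \ref{Main3}.

A hyperbolic chain recurrence class has constant index, so such a $g$
is not hyperbolic. Thus (2) implies (3) in Theorem \ref{Main1}. Theorem
\ref{Main2} shows that (3) implies (1), and (1) implies (2) because
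structurally stable diffeomorphisms are hyperbolic.
\end{proof}

We now prepare the proof of Proposition \ref{avoid}. The number
$\varepsilon$ is chosen after $N$, and constants in $O(\varepsilon)$
may depend on $N$ and $\beta$.

Let $F=(F_1,F_2,\dots)$ be a sequence in $A^+$, with
$\Gamma$-coordinates $c_t$. Put $I(F)=\sum_{t\ge1}c_tN^{1-t}$. By the
graph transform, the points with forward itinerary $F$ form a graph
$W^s(F)=\{(x_F(z),y_F(z),z)\}$. It has Lipschitz constant
$O(\varepsilon)$, and $y_F=I(F)+O(\varepsilon)$. Likewise, for a
sequence $P$ in $A^-$, the points with backward itinerary $P$ form a
graph $W^u(P)=\{(x,y_P(x),z_P(x))\}$ with the analogous properties.
There is a unique $(x,z)$ with $x=x_F(z)$ and $z=z_P(x)$. Define
$$\Delta(P,F)=y_F(z)-y_P(x).$$
If $\Delta(P,F)=0$, the two graphs meet in one point, which we call a
{\it connection}.

All contraction rates of the branches and their inverses are below
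$N^{-1/d}$. So two of these graphs are $CN^{-m/d}$-close if their first
$m$ symbols agree. Consequently:
\begin{itemize}
\item[$(*)$] if the itineraries of two connections agree from time
$\min(0,t)-m$ to time $\max(0,t)+m$, then their orbits are
$CN^{-m/d}$-close at time $t$.
\end{itemize}

The next lemma is the only place where the H\"older continuity of $DG$
is used. Let $\sigma$ denote the shift.

\begin{Lemma}\label{width}
To each finite word in $A^+$ or in $A^-$ one can attach a width $w>0$
as follows. The empty word has width $1$, and appending a symbol
multiplies the width by a number in $[1/(2N),2/N]$. If $F,F'$ begin
with the same word of length $l$ and width $w$, then for every $P$,
$$\Delta(P,F)-\Delta(P,F')
=w\big(I(\sigma^lF)-I(\sigma^lF')+O(\varepsilon)\big).$$
The same formula, with the opposite sign, holds for changes of $P$.
\end{Lemma}

\begin{proof}
Let $q\in W^s(F)$ and $q'\in W^s(F')$ be the points that define the two
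values of $\Delta$. Put $e_t=G^tq-G^tq'=(x_t,y_t,z_t)$. Both $q$ and
$q'$ satisfy $z=z_P(x)$. So there are linear maps $B_0,\kappa_0$ of
norm $O(\varepsilon)$ with
$$z_0=B_0(x_0,y_0),\qquad\Delta(P,F)-\Delta(P,F')=y_0+\kappa_0x_0.$$
For $t\le l$ we have $e_t=A_te_{t-1}$, where $A_t$ is the average of
$DG$ on the segment from $G^{t-1}q'$ to $G^{t-1}q$.

The map $A_t$ sends the graph of $B_{t-1}$ to the graph of a linear map
$B_t$. It carries the functional $y+\kappa_{t-1}x$ on the first graph
to a functional $\theta_t(y+\kappa_tx)$ on the second. The triple
$(B_t,\kappa_t,\theta_t)$ is a smooth function of
$(A_t,B_{t-1},\kappa_{t-1})$. For the unperturbed branch it equals
$$\Big(\nu_+B_{t-1}\,{\rm diag}\big(\tfrac1{4N},\tfrac1N\big),\
\tfrac14\kappa_{t-1},\ \tfrac1N\Big).$$
Hence the recursion for $(B,\kappa)$ is a $1/2$-contraction near $0$.
It follows that $B_t$, $\kappa_t$ and $\log(N\theta_t)$ are
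$O(\varepsilon)$, and
$$y_0+\kappa_0x_0=\theta_1\cdots\theta_l\,
\big(I(\sigma^lF)-I(\sigma^lF')+O(\varepsilon)\big).$$

Now compare two choices of $(P,F,F')$ with the same initial word. At
time $t\le l$, all orbits following this word lie in a set of diameter
at most $C(2^{-t}+2^{-(l-t)})$. The H\"older bound gives
$\sum_t\|A_t-\tilde A_t\|=O(\varepsilon)$. By the contraction above,
$\sum_t|\log\theta_t-\log\tilde\theta_t|=O(\varepsilon)$, uniformly in
$l$. So we may define $w=\theta_1\cdots\theta_l$ using any one choice.
The statement for $P$ follows by reversing time.
\end{proof}

We next construct a random connection. In each alphabet fix a symbol
$0$ whose $\Gamma$-coordinate is zero. Write $F^n$ and $P^k$ for the
first $n$, respectively $k$, symbols followed by zeros. Write $w_n^+$
and $w_k^-$ for the widths of these initial words.

Put $F_1=F_2=0$. Choose $F_t\in A^+$ for $t\ge3$, and $v_t\in V$ for
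$t\ge1$, uniformly and independently. We define $P_k=(v_k,c_k)$
inductively so that
\begin{equation}\label{match}
|\Delta(P^k,F)|\le w_k^-.
\end{equation}
This holds for $k=0$. Given $P^k$, let $n(k)$ be the least $n$ with
$w_n^+\le w_k^-/(100N)$. By Lemma \ref{width}, replacing $F$ by
$F^{n(k)}$ changes $\Delta$ by at most $w_k^-/(50N)$. Let $c_{k+1}$ be
the point of $\Gamma$ nearest to $\Delta(P^k,F^{n(k)})/w_k^-$, taking
the smaller one in a tie. Then
$$|\Delta(P^{k+1},F)|\le
w_k^-\Big(\frac1{20N}+\frac1{50N}+O(\varepsilon)\Big)\le w_{k+1}^-.$$
In the limit $\Delta(P,F)=0$. Let $q$ be the resulting connection.

Let $\cF_k$ be generated by $v_1,\dots,v_k$ and $F_1,\dots,F_{n(k)}$.
It determines $P^k$. Given $\cF_k$, the remaining $v_t$ and $F_t$ are
independent and uniform. The bounds on the widths give $n(0)=2$, so
$\cF_0$ is trivial. They also give
\begin{equation}\label{clock}
n(k)\le n(k+1)\le n(k)+2,\quad n(k+2)>n(k),\quad
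w^+_{n(k)}\ge\frac{w_k^-}{200N^2}.
\end{equation}

\begin{Lemma}\label{words}
Condition on $\cF_k$. A given word of length $m$ occurs at a given
place in $F$, after position $n(k)$, with probability at most
$N^{-(a+1-o(1))m}$. A given word of length $m$ occurs at a given place
in $P$, after position $k$, with probability at most
$C_NN^{-(b+1-o(1))m}$.
\end{Lemma}

\begin{proof}
The first assertion is immediate. For the second, by conditioning
further we may assume that the positions are $k+1,\dots,k+m$. The event
then prescribes $P^{k+m}=\bar P$. The $V$-coordinates take the required
values with probability $(\#V)^{-m}$. By \eqref{match}, the sequence
$F$, which is independent of them, must satisfy
\begin{equation}\label{near}
|\Delta(\bar P,F)|\le(2/N)^mw_k^-.
\end{equation}
By \eqref{clock}, we have $w_l^+\ge N(2/N)^mw_k^-$ for at least the
first $(1-o(1))m-4$ indices $l\ge n(k)$. Fix such an $l$. If two
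solutions of \eqref{near} share their first $l$ symbols, Lemma
\ref{width} shows that their next $\Gamma$-coordinates differ by at
most $5/N$. This leaves at most $51$ of the $20N+1$ values. So
\eqref{near} has probability at most $(3/N)^{(1-o(1))m-4}$.
\end{proof}

We call a random point {\it diffuse} if it lies in any ball of radius
$\rho\le1$ with probability at most $C_N\rho^{d-o(1)}$.

\begin{Lemma}\label{early}
Let $q^*$ be a diffuse random point whose complete orbit lies in $Q'$.
If $D$ is a ball of radius $3N^{-j}$ and $|t|\le10dj$, then
$$\PP(G^tq^*\in D)\le C_NN^{-j(d-o(1))}.$$
\end{Lemma}

\begin{proof}
We may assume that $j$ is large in terms of $N$. Put $r=N^{-j}$ and
$\rho=rN^{-d|t|}$, so that $\rho\ge r^C$. Among the possible values of
$q^*$ with $G^tq^*\in D$, take a maximal $\rho$-separated set. The
branches and their inverses are $N^d$-Lipschitz. So the $\rho/2$-balls
about these points follow the same branches as their centers up to time
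$t$. Their images are disjoint and lie in a ball of radius $4r$. As the
Jacobians are $\asymp1$, there are at most $C^j(r/\rho)^d$ such points.
The probability is therefore at most $C_NC^jr^d\rho^{-o(1)}$, which has
the required form.
\end{proof}

\begin{Lemma}\label{late}
The random connection $q$ is diffuse. If $D$ is a ball of radius
$3N^{-j}$, and $t\ge n(k)+dj$ or $t\le-k-dj$, then
$$\PP(G^tq\in D\mid\cF_k)\le C_NN^{-j(d-o(1))}.$$
\end{Lemma}

\begin{proof}
Distinct domains, and distinct images, are at distance at least
$1/C_N$. So two nearby orbits have the same symbols until they are that
far apart. The branches in $A^+$ are $5N$-Lipschitz and their inverses
are $2/\nu_+$-Lipschitz. For $A^-$ these constants are $2/\nu_-$ and
$5N$.

Thus a ball of radius $\rho$ containing $q$ determines the first
$(1-o(1))\log_N(1/\rho)-C_N$ symbols of both $F$ and $P$. Considering
only $F$ and the $v_t$, we get probability at most
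$C_N\rho^{a+1+b-o(1)}$.

If $t\ge n(k)+dj$, the condition $G^tq\in D$ determines
$(1-o(1))j-C_N$ symbols after time $t$, and
$(1-o(1))\frac b{a+1}j-C_N$ symbols before time $t$. They form one word
in $F$, placed after $n(k)$. Since $(a+1)(1+\frac b{a+1})=d$, Lemma
\ref{words} gives the bound. The case $t\le-k-dj$ is the same with $a$
and $b$ exchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{avoid}]
{\it Step 1. Connections that avoid the sets $E_j$.} We use a potential
function version of the avoidance method of Peres and Schlag \cite{PS}.
Put $K=10d$. For $k\ge0$ and $j\ge1$ let
$$T(k,j)=\{n(k)+dj,\ n(k)+dj+1,\ -k-dj\},$$
and add to $T(0,j)$ all $t$ with $|t|\le dj+2$. By \eqref{clock},
$\bigcup_kT(k,j)=\mathbb Z$ for each $j$.

Let $B_{k,j}$ be the union of those atoms of $\cF_{k+Kj}$ that contain
an outcome whose orbit comes within $2N^{-j}$ of $E_j$ at a time in
$T(k,j)$. By $(*)$ and \eqref{clock}, every outcome in such an atom is
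within $3N^{-j}$ of $E_j$ at that time. Lemmas \ref{early} and
\ref{late} give
$$\PP(B_{k,j}\mid\cF_k)\le\eta C_N\,j\,N^{-j(\beta-o(1))}
\le\tfrac14\,8^{-Kj},$$
if we choose first $N$ large and then $\eta$ small. Define
$$\Phi_m=\sum_{k,j:\ k\le m\le k+Kj}4^{k+Kj-m}\,
\PP(B_{k,j}\mid\cF_m).$$
The terms with $k=m$ add up to at most $1/4$. Hence $\Phi_0\le1/4$ and
$$\mathbb E(\Phi_{m+1}\mid\cF_m)\le\tfrac14\Phi_m+\tfrac14.$$
On an atom where $\Phi_m<1$, the event $\Phi_{m+1}<1$ thus has
conditional probability at least $1/2$. Conditioning on this event at
every step defines a new probability $\PP^*$.

Almost surely for $\PP^*$, no $B_{k,j}$ occurs, because its indicator
is a term of $\Phi_{k+Kj}$. So the orbit of $q$ stays at distance at
least $2N^{-j}$ from $E_j$ for all $j$. Each transition probability has
at most doubled. By \eqref{clock}, a word of length $m$ is revealed
within $2m$ steps, after discarding at most two initial symbols. Since
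$4^m=N^{o(1)m}$, Lemma \ref{words} shows that a given word of length
$m$, at any given place, has $\PP^*$-probability at most
\begin{equation}\label{star}
C_NN^{-(a+1-o(1))m}\ \text{ in }F,\qquad
C_NN^{-(b+1-o(1))m}\ \text{ in }P.
\end{equation}

\medskip
{\it Step 2. Their limit sets.} Let $(q_-,q_+)$ be a random pair whose
law is a limit of the $\PP^*$-laws of $(G^{-t}q,G^tq)$, along a
sequence $t\to\infty$. Then $q_\pm\in\Lambda^\pm$. Their orbits stay at
distance at least $2N^{-j}$ from $E_j$, and their itineraries satisfy
\eqref{star}. Write $\rightsquigarrow$ for chain attainability inside
$\Xi$. Almost surely there are arbitrarily long orbit segments in $\Xi$
that start arbitrarily near $q_-$ and end arbitrarily near $q_+$.
Therefore
\begin{equation}\label{go}
\omega(q_-)\rightsquigarrow\alpha(q_+).
\end{equation}

\medskip
{\it Step 3. Closing the cycle.} Take an independent copy
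$(q_-',q_+')$ and an independent uniform $y\in[-1,1]$. The local
unstable manifold of $q_+$ is an almost flat graph over $(x,y)$. The
local stable manifold of $q_-'$ is an almost flat graph over $(y,z)$.
They meet in a unique point $q^*$ with middle coordinate $y$.

The point $q^*$ is diffuse. Indeed, a ball of radius $\rho=N^{-l}$
confines $y$ to an interval of length $2\rho$. It determines
$(1-o(1))\frac a{b+1}l-C_N$ future symbols of $q_-'$, and
$(1-o(1))\frac b{a+1}l-C_N$ past symbols of $q_+$. By independence and
\eqref{star}, its probability is at most $C_N\rho^{1+a+b-o(1)}$.

For $|t|>Kj$, the point $G^tq^*$ is within $N^{-j}$ of the orbit of
$q_+$ or of $q_-'$. So it is at distance at least $N^{-j}$ from $E_j$.
For the other times we use Lemma \ref{early}. Thus $q^*\notin\Xi$ has
probability at most
$$\sum_{j\ge1}\eta C_N\,j\,N^{-j(\beta-o(1))}<\frac12$$
for small $\eta$. Hence $\alpha(q_+)\rightsquigarrow\omega(q_-')$ with
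probability greater than $1/2$. The same holds with the two copies
exchanged. Together with \eqref{go}, this shows that with positive
probability
$$\omega(q_-)\rightsquigarrow\alpha(q_+)\rightsquigarrow\omega(q_-')
\rightsquigarrow\alpha(q_+')\rightsquigarrow\omega(q_-).$$
Limit sets are chain transitive. So $\omega(q_-)\subset\Lambda^-$ and
$\alpha(q_+)\subset\Lambda^+$ lie in one chain recurrence class of
$G|_\Xi$. This proves Proposition \ref{avoid}.
\end{proof}

\end{document}
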